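\documentclass[envcountsame, runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}
\newtcolorbox{mybox}[1]{colbacktitle=white,colback=white,coltitle=black,title={#1},fonttitle=\bfseries,left=2mm,right=2mm,breakable}

\newcommand{\pw}{{\sf pw}}
\newcommand{\tw}{{\sf tw}}
\newcommand{\chipcf}{\chi_{\rm pcf}}
\newcommand{\chion}{\chi_{ON}}
\newcommand{\ld}{\operatorname{load}}

\begin{document}
\title{An Asymptotically Optimal Pathwidth Bound for Proper Conflict-free Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Pathwidth Bound for Proper Conflict-free Coloring}
\institute{}
\maketitle

\begin{abstract}
A vertex coloring is conflict-free if every non-isolated vertex has a
color that occurs exactly once in its open neighborhood. Let
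$\chipcf(G)$ be the least number of colors in a coloring of $G$ that is
both proper and conflict-free. We prove the following.
\begin{itemize}
\item Bhyravarapu and Kalyanasundaram [WG 2020] constructed a
conflict-free coloring with $\floor{\frac53(\pw(G)+1)}$ colors, where
$\pw(G)$ is the pathwidth of $G$. Their coloring is also proper. We
improve their bound to $\chipcf(G)\le \pw(G)+O(\log^2 \pw(G))$. This is
optimal up to the additive term.
\item The new bound has no analog for treewidth. For every $w\ge1$ there
is a graph of treewidth at most $w$ with
$\chipcf(G)\ge\floor{\frac43 w}+2$.
\end{itemize}
\end{abstract}

\section{Introduction}

Conflict-free coloring goes back to Even, Lotker, Ron and Smorodinsky
\cite{even}, who used it to model the assignment of frequencies to base
stations. We consider the version in which the sets that must contain a
unique color are the open neighborhoods of a graph.

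\begin{definition}[Conflict-Free Coloring]
Given a vertex coloring of $G$, a \emph{witness} of a vertex $x$ is a
neighbor of $x$ whose color appears on no other neighbor of $x$. The
coloring is \emph{conflict-free} if every non-isolated vertex has a
witness. It is a \emph{PCF coloring} if it is conflict-free and proper.
The least numbers of colors in a conflict-free coloring and in a PCF
coloring are denoted by $\chion(G)$ and $\chipcf(G)$, respectively.
\end{definition}

Bodlaender, Kolay and Pieterse \cite{bkp} proved that
$\chion(G)\le 2\tw(G)+1$, where $\tw(G)$ is the treewidth. The main
theorem of Bhyravarapu and Kalyanasundaram \cite{bk} lowers the
coefficient from $2$ to $5/3$ for pathwidth. Their algorithm gives
distinct colors to the vertices of each bag (Invariant~1 in \cite{bk}),
so it proves
\begin{equation}\label{eq:old}
\chion(G)\le\chipcf(G)\le\floor*{\tfrac53(\pw(G)+1)}.
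\end{equation}

For colorings that need not be proper, a theorem of Huang, Guo and Yuan
\cite{hgy} on partial colorings has since given $\chion(G)\le\tw(G)+2$.
It says nothing about $\chipcf$, which can be much larger than $\chion$.
PCF colorings were introduced under this name by Fabrici et al.\
\cite{flrs}; see also \cite{cps,hick,jls}. Liu \cite{liu} showed that
$\chipcf(G)\le2\tw(G)+1$, even for list coloring. Bounds with leading
coefficient $1$ are known for $\chipcf$ in terms of the maximum degree
\cite{liureed}, and for the weaker notion of odd coloring on $k$-trees
\cite{ko}. As far as we know, \eqref{eq:old} is still the best published
bound on $\chipcf$ in terms of pathwidth.

\subsection{Our Results and Discussion}

\begin{enumerate}
\item In Section~\ref{sec:pw} we show that
$\chipcf(G)\le\pw(G)+O(\log^2\pw(G))$. Complete graphs need $\pw(G)+1$
colors, so the coefficient $5/3$ in \eqref{eq:old} is replaced by the
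optimal coefficient $1$. We have not optimized the constant in the
additive term, and the bound improves on \eqref{eq:old} only for large
pathwidth.

Several ideas in the proof come from earlier work. From \cite{bk} we take
the idea that a color which is reserved for a witness can be given to a
vertex that does not disturb the reservation. Contracting a vertex into
its witness is a device of Abel et al.\ \cite{abel}, also used in
\cite{bk,jls,liu}. Lemma~\ref{lem:sample} adapts to intervals the bound
of Pach and Tardos \cite{pt} for hypergraphs with large edges. Recursive
cutting of a family of intervals at its endpoints appears in dynamic
storage allocation \cite{bkkrt}. The main new step is to combine these so
that the reserved colors do not accumulate over the levels of the
recursion.

\item We do not know whether $\chipcf(G)\le\pw(G)+O(1)$. In
Section~\ref{sec:limit} we show that a method which gives distinct colors
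to the vertices in each bag of a given path decomposition can need
$\Omega(\log k)$ more colors than the bag size $k$. This applies to the
algorithm of \cite{bk} and to our Theorem~\ref{thm:technical}.

\item It is asked in \cite{bk} whether the pathwidth bound given there
carries over to treewidth. In Section~\ref{sec:tw} we show that ours does
not: graphs of treewidth $w$ can need $\floor{4w/3}+2$ colors in a PCF
coloring. The optimal coefficients for pathwidth and treewidth are
therefore different. We do not determine the one for treewidth.
\end{enumerate}

\section{Preliminaries}

Graphs are finite and simple, and $N(v)$ is the open neighborhood of $v$.
We write $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm.

\begin{definition}[Interval Model]
An \emph{interval model} of $G$ assigns a closed bounded interval
$J_v\subseteq\mathbb R$ to every vertex $v$, so that adjacent vertices
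receive intersecting intervals. Non-adjacent vertices may also receive
intersecting intervals. For $Z\subseteq V(G)$ and $p\in\mathbb R$, let
$\ld(Z,p)=|\{v\in Z: p\in J_v\}|$. The \emph{load} of the model is the
maximum of $\ld(V(G),p)$ over all $p$.

A set of vertices is \emph{separated} if its intervals are pairwise
disjoint. A coloring is \emph{rainbow} if every color class is separated.
\end{definition}

A path decomposition with bags of size at most $k$ gives a model of load
at most $k$: assign to $v$ the interval from the index of its first bag
to the index of its last bag. So $G$ has a model of load at most
$\pw(G)+1$. If every point lies in at most $\ell$ intervals of a finite
family, then greedy coloring in the order of left endpoints splits the
family into $\ell$ subfamilies of pairwise disjoint intervals.

We use the Chernoff bounds in the following form. If $Z$ is a sum of
independent indicator variables with mean $\mu$, and $\mu'\ge\mu$, then
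$\Pr[Z\le\mu/2]\le e^{-\mu/8}$ and $\Pr[Z\ge2\mu']\le e^{-\mu'/3}$.

We also use two standard facts about treewidth. Adding a vertex increases
it by at most one. If two graphs share exactly one vertex, then the
treewidth of their union is the larger of their treewidths.

\section{Pathwidth}\label{sec:pw}

\begin{theorem}[Main Pathwidth Result]\label{thm:main}
There is an absolute constant $c$ such that every graph $G$ with at least
one edge satisfies
\[
\chipcf(G)\le\pw(G)+c\log^2(\pw(G)+1).
\]
\end{theorem}

Most of the work goes into an algorithm that finds a rainbow coloring in
which all vertices of large degree have witnesses. The other vertices are
dealt with afterwards, in the proof of Theorem~\ref{thm:main}. For the
algorithm, we fix a graph $G$ and an interval model $(J_v)$ of load at
most $k$. We assume that $k$ is larger than a suitable absolute constant.

Suppose that $x$ has a neighbor $v$ with $J_x\subseteq J_v$. Then the
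interval of every neighbor of $x$ meets $J_v$, so $v$ is a witness of $x$
in every rainbow coloring. This leads to the following definition.

\begin{definition}[Exposed Vertex]
A vertex $x$ is \emph{exposed} if it has degree at least $k/16$ and has
no neighbor $v$ with $J_x\subseteq J_v$. Let $X$ be the set of exposed
vertices. For every $x\in X$, fix a set $N_0(x)\subseteq N(x)$ of size
$\ceil{k/16}$.
\end{definition}

If $v$ is a neighbor of $x\in X$, then $J_x$ meets $J_v$ without being
contained in it. This gives our first observation.
\begin{description}
\item[O1.] If $v$ is a neighbor of $x\in X$, then $J_x$ contains an
endpoint of $J_v$. In particular, every vertex has at most $2k$ neighbors
in $X$.
\end{description}

We divide $X$ into groups whose size is polynomial in $k$. The groups are
arranged in a tree, so that intervals from groups that are not close in
the tree are nested or disjoint.

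\begin{definition}[Cell Decomposition]
A \emph{cell decomposition} consists of a finite rooted tree, whose nodes
are open intervals called \emph{cells}, and a partition of $X$ into
possibly empty sets $X_C$, one for each cell $C$. The root is $\mathbb R$,
and the children of a cell are pairwise disjoint subintervals of it. The
\emph{level} of a cell is its distance from the root. Writing
$U_C=X_C\cup\bigcup_{x\in X_C}N_0(x)$, we require the following.
\begin{description}
\item[C1.] $J_v\subseteq C$ for every $v\in U_C$.
\item[C2.] $|U_C|\le k^7$.
\item[C3.] If $v\in U_C$ and $D$ is a descendant of $C$ at least two
levels below $C$, then $D$ contains no endpoint of $J_v$. Hence $J_v$
either contains $D$ or is disjoint from $D$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:cells}
A cell decomposition exists.
\end{lemma}

The next lemma provides witnesses for one group.

\begin{lemma}\label{lem:sample}
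There is an integer $m=m(k)=O(\log^2k)$ with the following property. Let
$U\subseteq V(G)$ with $|U|\le k^7$. Let $\mathcal E$ be a family of at
most $k^7$ subsets of $U$, each of size at least $k/32$. Let $\mathcal F$
be a family of at most $k^9$ subsets of $U$, each of size at most $k$.
Then there are pairwise disjoint separated sets
$W_1,\dots,W_m\subseteq U$ such that
\begin{enumerate}
\item[(i)] for every $E\in\mathcal E$ there is an $i$ with
$|E\cap W_i|=1$, and
\item[(ii)] every $F\in\mathcal F$ has at most $k/64$ vertices in
$W_1\cup\dots\cup W_m$.
\end{enumerate}
\end{lemma}

We prove these lemmas in Sections~\ref{sec:cells} and~\ref{sec:sample},
once the main theorem has been derived from them. Fix a cell
decomposition. If two cells intersect, then one is an ancestor of the
other or they are equal. Two more observations follow.
\begin{description}
\item[O2.] If $x\in X_C$ and $y\in X_D$ are adjacent, then the levels of
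$C$ and $D$ differ by at most one.
\item[O3.] If $C\ne D$ and $U_C\cap U_D\ne\emptyset$, then one of $C$ and
$D$ is the parent of the other.
\end{description}
Indeed, in both situations the cells intersect by C1. Suppose that $D$ is
at least two levels below $C$. In O2, properties C1 and C3 would give
$J_y\subseteq D\subseteq J_x$, although $y$ is exposed. In O3, the
interval of a common vertex would have its endpoints in $D$, contrary to
C3.

\medskip
\noindent\textbf{Algorithm.}
We gather the vertices into \emph{bundles}. A bundle $\tau$ has a set of
\emph{members}, which will all receive the same color, and a closed
interval $R(\tau)$, its \emph{region}, on which this color is reserved.
It may also have \emph{clients}, which are the exposed vertices whose
witnesses it supplies. A bundle is \emph{idle at} a point $p$ if
$p\in R(\tau)$ but no member has $p$ in its interval.

The colors that we need beyond $k$ are due to idle bundles. Each cell
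creates at most $m$ bundles over any point, but many cells may contain
that point. To compensate, each cell places some of its own vertices,
called \emph{fillers}, in idle bundles of its ancestors.

\begin{mybox}{Step 1: Choosing the fillers}
For every cell $C$, start with $P_C=\emptyset$ and repeat the following
$m$ times. Take an inclusion-minimal subset of $X_C\setminus P_C$ whose
intervals have the same union as those of $X_C\setminus P_C$, and add it
to $P_C$. Let $P=\bigcup_C P_C$ be the set of fillers.
\end{mybox}

Among any three intervals with a common point, one lies in the union of
the other two. So each round adds at most two intervals through a point
$p$. It adds at least one if any remain. Therefore
\begin{equation}\label{eq:fill}
\min\{m,\ld(X_C,p)\}\le\ld(P_C,p)\le2m
\qquad\text{for all $C$ and $p$.}
\end{equation}

Let $x\in X$, and let $y\in P$ be a neighbor of $x$. Since $y$ is
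exposed, O1 shows that $J_y$ contains an endpoint of $J_x$. By O2 there
are at most three possible levels for the cell of $y$, and a point lies
in at most one cell of each level. Hence
\begin{equation}\label{eq:few}
|N(x)\cap P|\le 2\cdot3\cdot2m\le k/64
\qquad\text{for all $x\in X$.}
\end{equation}

\begin{mybox}{Step 2: Creating the bundles}
Process the cells by increasing level. For a cell $C$, let $W'$ be the
set $W_{C'}$ already defined for its parent $C'$, or the empty set if $C$
is the root. Apply Lemma~\ref{lem:sample} to $U=U_C\setminus(P\cup W')$
and the families
\[
\mathcal E=\{N(x)\cap U: x\in X_C\},\qquad
\mathcal F=\{N_0(y)\cap U: y\in X\}\setminus\{\emptyset\}.
\]
Call the resulting sets $W_{C,1},\dots,W_{C,m}$, and let $W_C$ be their
union. For each $x\in X_C$, choose $i(x)$ with
$|N(x)\cap W_{C,i(x)}|=1$.

\smallskip
For each $i\in[m]$, take the union of the intervals of the vertices in
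$W_{C,i}$ and of the vertices $x\in X_C$ with $i(x)=i$. For each
connected component $R$ of this union, create a bundle with region $R$.
Its members are the $v\in W_{C,i}$ with $J_v\subseteq R$. Its clients are
the $x\in X_C$ with $i(x)=i$ and $J_x\subseteq R$.
\end{mybox}

We check that Lemma~\ref{lem:sample} applies. By C2, both $|U|$ and
$|\mathcal E|$ are at most $k^7$. By O1, $|\mathcal F|\le2k|U|\le k^9$.
For $x\in X_C$, the set $N_0(x)$ has at most $k/64$ vertices in $P$ by
\eqref{eq:few}. It has at most $k/64$ vertices in $W'$ by part (ii) of
the lemma for the parent. So $|N(x)\cap U|\ge k/32$.

By C1, the region of a bundle created at $C$ lies in $C$.

\begin{mybox}{Step 3: Placing the fillers}
Process the cells by increasing level again. When a cell $C$ of level $j$
is processed, call a bundle $\tau$ \emph{available} if
\begin{itemize}
\item $\tau$ was created at one of the levels $j-2,j-4,\dots$,
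\item $C\subseteq R(\tau)$, and
\item no current member of $\tau$ has an interval that meets $C$.
\end{itemize}
If fewer than $2m$ bundles are available, do nothing. Otherwise, use
\eqref{eq:fill} to split $P_C$ into $2m$ possibly empty separated sets,
and add these sets as members to $2m$ distinct available bundles. Regions
and clients do not change.
\end{mybox}

The following hold after Step~2 and throughout Step~3.

\begin{mybox}{Invariants}
\begin{description}
\item[Invariant 1.] No vertex is a member of two bundles. The members of
a bundle form a separated set, and their intervals lie in its region.
\item[Invariant 2.] Every $x\in X$ is a client of exactly one bundle
$\tau$. We have $J_x\subseteq R(\tau)$, and exactly one member of $\tau$
is adjacent to $x$.
\end{description}
\end{mybox}

The sets $W_C$ avoid $P$, and they are pairwise disjoint by O3 and the
choice of $U$. So Invariant~1 holds after Step~2. Invariant~2 holds as
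well, because the interval of the unique neighbor of $x$ in $W_{C,i(x)}$
lies in the same component as $J_x$.

Now suppose that Step~3 adds fillers from $P_C$ to $\tau$. They form a
separated set, and their intervals lie in $C$. Since $\tau$ is available,
Invariant~1 is preserved. The clients of $\tau$ belong to a cell whose
level is smaller than that of $C$ by at least two. By O2, none of them is
adjacent to a new member, so Invariant~2 is preserved.

\begin{mybox}{Step 4: Coloring}
Make every vertex $v$ that is not yet a member of a bundle the only
member of a new bundle with region $J_v$. Color the bundles greedily in
the order of the left endpoints of their regions, so that bundles with
intersecting regions receive different colors. Give every vertex the
color of the bundle of which it is a member.
\end{mybox}

\begin{theorem}[Technical Pathwidth Result]\label{thm:technical}
Let $k$ be sufficiently large, and let $G$ have an interval model of load
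at most $k$. Then $G$ has a rainbow coloring with at most $k+6m$ colors
in which every vertex of degree at least $k/16$ has a witness. Here
$m=O(\log^2 k)$ is the integer from Lemma~\ref{lem:sample}.
\end{theorem}

\begin{proof}
Consider the coloring produced by the algorithm. By Invariant~1, two
vertices with intersecting intervals are members of different bundles
whose regions intersect. So the coloring is rainbow. In particular, every
vertex of degree at least $k/16$ that is not exposed has a witness.

Let $x\in X$ be a client of $\tau$, and let $v$ be its unique neighbor
among the members of $\tau$. Any other neighbor of $x$ is a member of
another bundle, whose region meets $J_x\subseteq R(\tau)$. Hence $v$ is a
witness of $x$.

It remains to show that every point $p$ lies in at most $k+6m$ regions.
At most $k$ bundles have a member whose interval contains $p$. So it
suffices to show that at most $6m$ bundles are idle at $p$.

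Let $C_0\supseteq C_1\supseteq\dots\supseteq C_h$ be the cells containing
$p$, where $C_j$ has level $j$. A bundle that is idle at $p$ was created
at one of these cells, and only the fillers of these cells can have $p$
in their intervals. For $0\le j\le h$, let $\mathcal A_j$ be the set of
bundles created at $C_j,C_{j-2},\dots$ that are idle at $p$ just after
Step~3 has finished level $j$. Put
$\mathcal A_{-1}=\mathcal A_{-2}=\emptyset$. A cell adds fillers only to
bundles created at levels of the same parity as its own. Hence the
bundles that are idle at $p$ in the end are those in
$\mathcal A_h\cup\mathcal A_{h-1}$.

We claim that the bundles available when $C_j$ is processed are exactly
those in $\mathcal A_{j-2}$. An available bundle is idle at $p$ and was
created at one of $C_{j-2},C_{j-4},\dots$, so it belongs to
$\mathcal A_{j-2}$. Conversely, let $\tau\in\mathcal A_{j-2}$ be created
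at $C_i$, where $i\le j-2$. Since $\tau$ is idle at $p$, it has a client
$x\in X_{C_i}$ with $p\in J_x$. By C3 we get
$C_j\subseteq J_x\subseteq R(\tau)$. Suppose that some current member $u$
of $\tau$ has an interval that meets $C_j$. This member was not added by
another cell of level $j$, since such a cell is disjoint from $C_j$. So
$u\in U_D$ for a cell $D$ of level at most $j-2$, and $u$ was already a
member when level $j-2$ was finished. The cell $D$ meets $C_j$, so it is
an ancestor of $C_j$. By C3, $J_u$ contains $C_j$ and hence $p$. This
contradicts $\tau\in\mathcal A_{j-2}$, and the claim follows.

Let $b=\min\{m,\ld(X_{C_j},p)\}$. For each $i\in[m]$, at most one bundle
created from $W_{C_j,i}$ has $p$ in its region. Moreover, each bundle
created at $C_j$ that is idle at $p$ has a client whose interval contains
$p$, and different bundles have different clients. So at most $b$ bundles
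created at $C_j$ are idle at $p$. There are two cases.

\medskip
\noindent\textbf{Case 1:} $|\mathcal A_{j-2}|<2m$. Then
$|\mathcal A_j|\le|\mathcal A_{j-2}|+b<3m$.

\medskip
\noindent\textbf{Case 2:} $|\mathcal A_{j-2}|\ge2m$. By the claim, the
fillers of $C_j$ are added to bundles in $\mathcal A_{j-2}$. By
\eqref{eq:fill}, at least $b$ of them have $p$ in their intervals. These
go to distinct bundles, which cease to be idle at $p$. Hence
$|\mathcal A_j|\le|\mathcal A_{j-2}|-b+b=|\mathcal A_{j-2}|$.

\medskip
By induction, $|\mathcal A_j|<3m$ for all $j$. Thus fewer than $6m$
bundles are idle at $p$. \qed
\end{proof}

We can now prove Theorem~\ref{thm:main}. The vertices of small degree are
colored last, and they supply the witnesses of those vertices of large
degree to which Theorem~\ref{thm:technical} does not apply.

\begin{proof}[of Theorem~\ref{thm:main}]
We may delete isolated vertices. Let $k=\pw(G)+1$, and let $(I_v)$ be an
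interval model of $G$ of load at most $k$. For bounded $k$, the theorem
follows from the bound $\chipcf(G)\le2\tw(G)+1$ of \cite{liu} by choosing
$c$ large enough. So let $k$ be large. Put $d=\ceil{k/16}$, and note that
$14d<k$.

Let $S$ be the set of vertices of degree at most $2d$, and let
$B=V(G)\setminus S$. Let $B_1$ be the set of vertices of $B$ with at
least $d$ neighbors in $B$, and let $B_0=B\setminus B_1$. We choose for
every vertex $z$ a neighbor $f(z)$, which will become its witness.

\medskip
\noindent\textbf{Vertices of $S$.} For $z\in S$, let $f(z)$ be a neighbor
in $B$ if there is one, and any neighbor otherwise.

\medskip
\noindent\textbf{Vertices of $B_0$.} Each of these has more than $d$
neighbors in $S$, and each vertex of $S$ has at most $2d$ neighbors. So
every $Z\subseteq B_0$ has at least $|Z|/2$ neighbors in $S$. By Hall's
theorem, we can choose $f(z)\in N(z)\cap S$ for all $z\in B_0$ so that no
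vertex is chosen by more than two vertices of $B_0$.

\medskip
\noindent\textbf{Vertices of $B_1$.} For $v\in B$, define
\[
J_v=I_v\cup\bigcup_{z\in S,\ f(z)=v}I_z .
\]
This is an interval, as each $I_z$ in the union meets $I_v$. Every
original interval is used in at most one $J_v$. Hence $(J_v)_{v\in B}$ is
a model of $G[B]$ of load at most $k$. Theorem~\ref{thm:technical} gives
a coloring $\varphi$ of $B$ with $k+6m$ colors that is rainbow for this
model, and in which each $z\in B_1$ has a witness in $G[B]$. Let $f(z)$
be such a witness.

\medskip
Let $\Gamma$ be the graph obtained from $G$ by joining $f(z)$ to all
other vertices of $N(z)$, for every $z\in V(G)$. Every proper coloring of
$\Gamma$ is a PCF coloring of $G$.

The coloring $\varphi$ is proper on $\Gamma[B]$. For the edges of $G$
this holds because $\varphi$ is rainbow. Consider an edge between
$f(z)\in B$ and another vertex $v\in N(z)\cap B$. Then $z\notin B_0$. If
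$z\in B_1$, the colors differ by the choice of $f(z)$. If $z\in S$, they
differ because $J_{f(z)}$ contains $I_z$ and so meets $J_v$.

To extend $\varphi$ to $S$, let $u\in S$. A neighbor $v\in B$ of $u$ in
$\Gamma$ is of one of three kinds.
\begin{itemize}
\item $v\in N(u)$. There are at most $2d$ such vertices.
\item $v=f(z)$ for some $z\in N(u)$. There are at most $2d$ such vertices.
\item $v\in N(z)$ for some $z$ with $f(z)=u$. Then $z$ has a neighbor in
$B$ while $f(z)\in S$, so $z\in B_0$. There are at most two such $z$, and
each has fewer than $d$ neighbors in $B$. This gives at most $2d$
vertices.
\end{itemize}
Thus $u$ has at most $6d$ neighbors in $B$ in the graph $\Gamma$.

Next, let $S'\subseteq S$ be nonempty. Every edge of $\Gamma[S']$ joins
some $u\in S'$ to $z$ or to $f(z)$, where $z\in N(u)$. So $\Gamma[S']$
has at most $4d|S'|$ edges, and hence a vertex of degree at most $8d$. We
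can therefore order $S$ so that each vertex has at most $8d$ earlier
neighbors in $\Gamma[S]$. If we color $S$ greedily in this order, each
vertex must avoid at most $14d<k$ colors. This yields a proper coloring
of $\Gamma$ with $k+6m=\pw(G)+O(\log^2k)$ colors. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cells}}\label{sec:cells}

For $x\in X$, let $K_x$ be the union of $J_x$ and the intervals $J_v$
with $v\in N_0(x)$. This is an interval. If $p\in K_x$, then $x$ is equal
or adjacent to one of the at most $k$ vertices $v$ with $p\in J_v$. By
O1, every point thus lies in at most $k(2k+1)\le3k^2$ of the intervals
$K_x$.

Let $\Omega$ be the finite set of endpoints of the intervals of the
model. We build the tree from the root downwards. A cell $C$ that is
disjoint from $\Omega$ is a leaf, and $X_C=\emptyset$. Any other cell $C$
receives a nonempty set $M_C\subseteq C\cap\Omega$ of \emph{marks}.
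\begin{itemize}
\item If $C$ has a parent $C'$ and contains an endpoint of some $J_v$
with $v\in U_{C'}$, then $M_C$ is the set of all such endpoints in $C$.
\item Otherwise, $M_C$ consists of one arbitrary point of $C\cap\Omega$.
\end{itemize}
We put
\[
X_C=\{x\in X: K_x\subseteq C\text{ and }K_x\cap M_C\ne\emptyset\}.
\]
The children of $C$ are the connected components of $C\setminus M_C$. A
child contains fewer points of $\Omega$ than its parent, so the tree is
finite.

For $x\in X$, the cells that contain $K_x$ form a path from the root. The
last of them is not a leaf, because $K_x$ meets $\Omega$. It is the only
one of them with a mark in $K_x$. So the sets $X_C$ partition $X$.

Property C1 is immediate. For C3, let $v\in U_C$. An endpoint of $J_v$
that lies in a child of $C$ is a mark of that child, so it lies in no
grandchild of $C$.

For C2, we first bound $|M_C|$. Let $C'$ be the parent of $C$, and let
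$x\in X_{C'}$ be such that $K_x$ meets $C$. The interval $K_x$ also
contains a mark of $C'$, which is outside $C$. So it contains one of the
at most two boundary points of $C$. Hence there are at most $6k^2$ such
vertices $x$. Each accounts for at most $2(\ceil{k/16}+1)\le k$ marks, so
$|M_C|\le6k^3$. This bound also holds at the root. It follows that
$|X_C|\le3k^2|M_C|\le18k^5$, and $|U_C|\le18k^6\le k^7$. \qed

\subsection{Proof of Lemma~\ref{lem:sample}}\label{sec:sample}

Let $T=\ceil{100\ln k}$, and let $\Sigma$ be the set of powers of two $s$
with $k/64<s\le k^7$. Then $|\Sigma|\le7\log k$. For $E\in\mathcal E$,
let $s(E)\in\Sigma$ be defined by $s(E)\le|E|<2s(E)$. We use two random
experiments.

\medskip
\noindent\textbf{Sampling.} Independently for each vertex of $U$, give it
at most one label from $\Sigma$, choosing label $s$ with probability
$T/s$. The total probability of receiving a label is at most
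$128T/k\le1/128$. Let $Q_s$ be the set of vertices with label $s$. We
want the following to hold.
\begin{enumerate}
\item[(a)] $T/2\le|E\cap Q_{s(E)}|\le4T$ for every $E\in\mathcal E$.
\item[(b)] $\ld(Q_s,p)\le128T$ for every $s\in\Sigma$ and every left
endpoint $p$ of the interval of a vertex of $U$.
\item[(c)] Every $F\in\mathcal F$ has at most $k/64$ labeled vertices.
\end{enumerate}
The expected value of the quantity lies in $[T,2T)$ in (a), is at most
$64T$ in (b), and is at most $k/128$ in (c). By the Chernoff bounds, each
individual condition fails with probability at most
$2e^{-T/8}\le2k^{-12}$. There are at most $2k^9$ conditions. So we can
fix a labeling that satisfies them all.

\medskip
\noindent\textbf{Splitting.} Give each $Q_s$ its own palette of $1152T$
colors. Go through $Q_s$ in the order of left endpoints. For each vertex
$v$, choose a color uniformly at random from those not used on earlier
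vertices of $Q_s$ whose intervals meet $J_v$. These intervals contain the
left endpoint of $J_v$, so by (b) there are at least $1024T$ choices.
Every color class is separated.

Fix $E\in\mathcal E$, and let $E'=E\cap Q_{s(E)}$ and $n=|E'|$. Call a
vertex of $E'$ a \emph{repeat} if its color was used on an earlier vertex
of $E'$. Whatever the earlier choices, a given vertex is a repeat with
probability at most $4T/(1024T)=1/256$, by (a). So the probability of
having at least $n/2$ repeats is at most
\[
2^n\cdot256^{-n/2}=8^{-n}\le8^{-T/2}<k^{-7}.
\]
Hence there is an outcome in which every $E\in\mathcal E$ has fewer than
$|E'|/2$ repeats. Then $E'$ has more than $|E'|/2$ distinct colors, so
one of them occurs exactly once in $E'$. Since the palettes are disjoint,
it occurs exactly once in $E$.

Let $W_1,\dots,W_m$ be the color classes, where
$m=1152T|\Sigma|=O(\log^2k)$. We have just proved (i), and (ii) follows
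from (c). \qed

\subsection{A Limit on Rainbow Colorings}\label{sec:limit}

The additive term in Theorem~\ref{thm:technical} cannot be replaced by a
constant.

\begin{proposition}
Let $k\ge32$ and $h=\floor{\log k}-1$. There is a graph of minimum degree
at least $k/16$, with an interval model of load $k$, in which every
rainbow conflict-free coloring uses more than $k+h/8$ colors.
\end{proposition}

\begin{proof}
For every $A\subseteq[h]$ with $|A|\ge h/2$, take a vertex $x_A$ with
interval $[1,h]$. There are $n\le2^h\le k/2$ such vertices. For each
$i\in[h]$, take a clique $Y_i$ of $k-n$ vertices, all with interval
$\{i\}$. Join $x_A$ to all of $Y_i$ whenever $i\in A$. The degree and
load conditions hold.

Consider a rainbow coloring with $k+t$ colors, where $t\le h/8$. The
vertices $x_A$ use $n$ colors that appear nowhere else. Each $Y_i$ misses
exactly $t$ of the other colors. Call one of these other colors
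\emph{rare} if it is missed by at least $h/4$ of the cliques. There are
at most $4t\le h/2$ rare colors.

Start with $A=[h]$. As long as some rare color appears in exactly one
$Y_i$ with $i\in A$, delete this $i$ from $A$. Each rare color causes at
most one deletion, so $|A|\ge h/2$ at the end. No rare color appears
exactly once in $N(x_A)$. Every other color used on the cliques appears
there more than $|A|-h/4\ge1$ times. So $x_A$ has no witness. \qed
\end{proof}

This is a statement about rainbow colorings only. It gives no lower bound
on $\chipcf$.

\section{Treewidth}\label{sec:tw}

\begin{theorem}\label{thm:tw}
For every $w\ge1$, there is a graph $G$ with $\tw(G)\le w$ and
$\chipcf(G)\ge\floor{4w/3}+2$.
\end{theorem}

The construction forces vertices that account for two new colors each,
namely their own and that of their witness. It uses a simplified form of
a gadget of Abel et al.\ \cite{abel}.

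Let $F_0$ be a single vertex. For $j\ge1$, obtain $F_j$ from a clique on
$j+1$ vertices as follows. For each vertex $v$ of the clique, add two new
copies of $F_{j-1}$ and join $v$ to all their vertices. By induction,
$\tw(F_j)\le j$.

\begin{lemma}\label{lem:gadget}
Let $\varphi$ be a PCF coloring of a graph $G$ without isolated vertices,
and fix a witness $f(x)$ for every vertex $x$. Let $F$ be an induced copy
of $F_j$ in $G$, and let $A$ be a set of colors. Suppose that at most $j$
colors of $A$ appear on $F$, and that no vertex outside $F$ with a
neighbor in $F$ has a color in $A$. Then $F$ has a vertex $x$ such that
neither $\varphi(x)$ nor $\varphi(f(x))$ is in $A$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, the only vertex of $F$ will do. For
$j\ge1$, the clique on $j+1$ vertices from which $F$ is built has a
vertex $v$ with $\varphi(v)\notin A$. If $\varphi(f(v))\notin A$, we are
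done.

Otherwise $f(v)$ lies in $F$. Let $F'$ be one of the two copies of
$F_{j-1}$ joined to $v$ that does not contain $f(v)$. Since $f(v)$ is a
witness of $v$, its color does not appear on $F'$. So at most $j-1$
colors of $A$ appear on $F'$. A vertex outside $F'$ with a neighbor in
$F'$ is either $v$ or outside $F$, so its color is not in $A$. We can now
apply the induction hypothesis to $F'$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw}}

Let $r=\floor{w/3}+1$, so that $r\le w$. We define graphs
$H_r,H_{r-1},\dots,H_0$, each with a set of \emph{terminals}.
\begin{itemize}
\item $H_r$ is a clique on $w-r+1$ vertices, all of which are terminals.
\item For $i<r$, start with a copy of $F_{2i}$, called the \emph{core} of
$H_i$. For each vertex $x$ of the core, add two new copies of $H_{i+1}$
and join $x$ to all their terminals. The terminals of $H_i$ are the
terminals of all these copies.
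\end{itemize}

We have $\tw(H_i)\le w-i$ for all $i$. This is clear for $i=r$. For
$i<r$, the core has treewidth at most $2i\le w-i$. By induction, each
copy of $H_{i+1}$ together with its vertex $x$ has treewidth at most
$w-i$, and these graphs are attached to the core at single vertices. Let
$G=H_0$, so that $\tw(G)\le w$.

Fix a PCF coloring $\varphi$ of $G$ and a witness $f(x)$ for each vertex
$x$. We show that for each $i=0,\dots,r$ there are a copy $H$ of $H_i$ in
the construction of $G$ and a set $A_i$ of $2i$ colors used by $\varphi$,
such that no color of $A_i$ appears on a terminal of $H$. For $i=0$, take
$H=G$ and $A_0=\emptyset$.

Suppose that we have $H$ and $A_i$ for some $i<r$. The core of $H$ is an
induced copy of $F_{2i}$, and all its outside neighbors in $G$ are
terminals of $H$. By Lemma~\ref{lem:gadget}, the core has a vertex $x$
such that $\varphi(x)$ and $\varphi(f(x))$ are not in $A_i$. These two
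colors differ because $\varphi$ is proper. Add them to $A_i$ to obtain
$A_{i+1}$.

Of the two copies of $H_{i+1}$ attached to $x$, take one that does not
contain $f(x)$. Its terminals are terminals of $H$, so they avoid $A_i$.
They are also neighbors of $x$ other than $f(x)$, so they avoid
$\varphi(x)$ and $\varphi(f(x))$. This completes the induction.

For $i=r$, we obtain a clique on $w-r+1$ vertices that avoids $2r$ of the
colors used by $\varphi$. So $\varphi$ uses at least
$w+r+1=\floor{4w/3}+2$ colors. \qed

\end{document}
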